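# Graded Dixmier–Douady theory beyond finite complexes, and tame ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadarlat and Pennig classified bundles with fibres $\mathbb C\ell_k\otimes D\otimes\mathcal K$ over finite CW-complexes, for stably finite strongly self-absorbing $C^*$-algebras $D$ satisfying the UCT. We prove their classification for every strongly self-absorbing $D$ and every paracompact Hausdorff base, and lift it to spectra. In the UCT case we give a natural computation of the classifying group. We then determine exactly when the non-natural connective $K$-theory formula of Dadarlat, McClure and Pennig extends to finite-dimensional compact metrizable spaces. If $K_0(D)=\mathbb Z[P^{-1}]$, it extends if and only if every real abelian number field in which all primes of $P$ split completely is tamely ramified. For $\mathcal Z$ and $\mathcal O_\infty$, the formula holds naturally up to dimension 8 and fails in dimension 9, even as an isomorphism of abstract groups.

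## 1. Introduction

### 1.1. Known results

Let $D$ be a strongly self-absorbing $C^*$-algebra. Dadarlat and Pennig [DP1, DP2, DP4] constructed connective spectra $e_D$ and $\hat e_D$ with underlying spaces $\operatorname{Aut}(D\otimes\mathcal K)$ and $\operatorname{Aut}_{\rm gr}(\mathbb C\ell_1\otimes D\otimes\mathcal K)$. Their cohomology theories are denoted by $E_D^*$ and $\hat E_D^*$.

Let $\operatorname{Bun}^{\rm gr}_D(X)$ be the set of isomorphism classes of locally trivial graded bundles over $X$ with fibres $\mathbb C\ell_k\otimes D\otimes \mathcal K$, where $k\ge1$ may vary. It is a semigroup under the graded tensor product.

Given a homomorphism $j:H^3(X;\mathbb Z)\to G$ of abelian groups, write $H^1(X;\mathbb Z/2)\times_{tw}G$ for the product set with the law
$$(w,y)+(w',y')=(w+w',\ y+y'+j\beta(w\cup w')),$$
where $\beta$ is the integral Bockstein. Below, $j$ is induced by $\mathbb C\to D$ or by a change of coefficients.

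The main result of [DP4] (Theorems 1.1–1.3 there) assumes that **$X$ is a finite CW-complex and $D$ is stably finite and satisfies the UCT**. It states that
$$\operatorname{Bun}^{\rm gr}_D(X)\cong H^0(X;\mathbb Z/2)\oplus\hat E^1_D(X),\qquad \hat E^1_D(X)\cong H^1(X;\mathbb Z/2)\times_{tw}E^1_D(X),\tag{1}$$
and that $\hat E^*_D(X)\cong E^*_{D\otimes\mathcal O_\infty}(X)$ if $D\ne\mathbb C$.

The stably finite UCT examples other than $\mathbb C$ are the algebras
$$D_P=\mathcal Z\otimes\bigotimes_{p\in P}M_{p^\infty},$$
where $P$ is a possibly empty set of primes. Put $R=\mathbb Z[P^{-1}]=K_0(D_P)$ and
$$L_P(X)=H^1(X;R^\times_+)\oplus\big(H^1(X;\mathbb Z/2)\times_{tw}H^3(X;R)\big).$$
The best previous computation is due to Dadarlat, McClure and Pennig [DMP, Theorem A]. For finite CW-complexes they obtain **non-natural** isomorphisms
$$\hat E^1_{D_P}(X)\cong L_P(X)\oplus k^5(X;R),\tag{F}$$
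where $k^*$ is connective complex $K$-theory. The left side is also $E^1_{D_P\otimes\mathcal O_\infty}(X)$. Their proof uses the Adams–Priddy theorem [AP], which works one prime at a time.

In related work, Beardsley, Luecke and Morava [BLM] determined the first two $k$-invariants of the Picard spectrum of $KU$. Kamikawa [Ka] treats an equivariant version of the ungraded theory over finite complexes.

### 1.2. New results

From now on, *space* means paracompact Hausdorff space. The first theorem removes the hypotheses from (1) and describes $\hat E_D^*$ in all degrees.

**Theorem A.** *Let $D$ be any strongly self-absorbing $C^*$-algebra.*

1. *The spectrum $\hat e_D$ is the fibre of*
$$H\mathbb Z/2\xrightarrow{\ \beta Sq^2\ }\Sigma^3H\mathbb Z=\Sigma e_{\mathbb C}\xrightarrow{\ j\ }\Sigma e_D .$$
2. *The isomorphisms (1) hold, naturally, for every space $X$.*
3. *If $D\neq\mathbb C$ is stably finite, then $\hat e_D\simeq e_{D\otimes\mathcal O_\infty}$. If $D$ is purely infinite, then $\hat e_D\simeq e_D\vee H\mathbb Z/2$.*

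The second theorem replaces (F) by a natural formula. Let $S$ be the set of primes outside $P$, and let $\mathbb Z_p$ denote the $p$-adic integers. Put
$$\hat R=\prod_{p\in S}\mathbb Z_p,\qquad \mathbf k=\Sigma^4ku,\qquad \hat{\mathbf k}=\prod_{p\in S}\mathbf k^\wedge_p,\qquad \epsilon_n=(1-p^{n-1})_{p\in S}\in\hat R^\times\quad(n\ge2).$$
Define $T_P$ as the homotopy pullback of
$$\hat{\mathbf k}\xrightarrow{\ ch\ }\prod_{n\ge2}\Sigma^{2n}H(\hat R\otimes\mathbb Q)\xleftarrow{\ (\epsilon_n)\ }\prod_{n\ge2}\Sigma^{2n}H\mathbb Q,\tag{2}$$
where $ch$ is the Chern character, that is, the rationalization map.

**Theorem B.** *There is an equivalence $\tau_{\ge1}e_{D_P}\simeq\Sigma^2HR\vee T_P$. For every space $X$ there are natural isomorphisms*
$$\hat E^1_{D_P}(X)\cong E^1_{D_P\otimes\mathcal O_\infty}(X)\cong L_P(X)\oplus T^1_P(X).$$
*If $X$ is a finite complex, $T_P^m(X)$ is naturally the group of pairs*
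$$(y,c)\in\prod_{p\in S}k^{m+4}(X;\mathbb Z_p)\times\bigoplus_{n\ge2}H^{m+2n}(X;\mathbb Q)$$
*such that $ch_n(y_p)=(1-p^{n-1})c_n$ in $H^{m+2n}(X;\mathbb Q_p)$ for all $p\in S$ and $n\ge 2$.*

Our main result determines the range of validity of (F). Let $F_P$ be the maximal real abelian extension of $\mathbb Q$ in which every prime of $P$ splits completely. Call $P$ **tame** if $F_P/\mathbb Q$ is at most tamely ramified at every prime.

**Theorem C.**

1. *The following conditions are equivalent.*
   - (i) *$P$ is tame.*
   - (ii) *For each $d$ there is an isomorphism (F) that is natural on spaces of covering dimension $\le d$.*
   - (iii) *For each $d$ there is an isomorphism (F) that is natural on finite complexes of dimension $\le d$.*
   - (iv) *For every finite-dimensional compact metrizable $X$, the two sides of (F) are isomorphic as abstract groups.*
2. *If $P$ is tame and $[F_P:\mathbb Q]<\infty$, then $T_P\simeq\Sigma^4ku[P^{-1}]$, and (F) holds naturally on all spaces. The finiteness assumption cannot be omitted.*
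3. *For every $P$, (F) holds naturally on spaces of dimension $\le8$. For $P=\emptyset$, that is, for $\mathcal Z$ and $\mathcal O_\infty$, there is a 9-dimensional compact metrizable space for which the two sides of (F) are not isomorphic.*

**Examples** (see Lemma 5.1).

- No finite set $P$ is tame. Thus (F) also fails for the CAR algebra over some finite-dimensional compact metrizable space.
- If $P$ has upper Dirichlet density $>1/2$, then $F_P=\mathbb Q$, and (F) is natural on all spaces.
- The primes $\equiv\pm1\pmod5$ give $F_P=\mathbb Q(\sqrt5)$, and (F) is natural on all spaces. The primes $\equiv\pm1\pmod8$ have the same density, but they give $F_P=\mathbb Q(\sqrt2)$, and (i)–(iv) all fail.

### 1.3. Sources of the methods

Theorem A is a short deduction from the machinery of [DP4]. For $D=\mathbb C$ the twisted group law is due to Donovan–Karoubi and Parker [DK, Pa], and the $k$-invariant is known [BLM].

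For finite complexes, the low-degree terms were split off in [DMP, §3]. Theorem B combines such a splitting with Rezk's logarithm [Re] and the arithmetic square.

That the Adams–Priddy equivalence has no integral version is classical, and we do not claim it. The use of Kummer-type congruences is in the spirit of [AHR]. The device of algebraically independent $p$-adic integers comes from abelian group theory [Co].

## 2. Conventions and quoted results

For a spectrum $h$ put $h^n(X)=[X,\Omega^\infty\Sigma^nh]$, using a CW model of the target. In particular, $H^*$ is Čech cohomology. These functors turn inverse limits of compact spaces into direct limits.

If $\dim X\le d$, every map from $X$ to a CW-complex factors up to homotopy through a nerve of dimension $\le d$. Hence $(\tau_{\ge d}h)^m(X)=0$ for $m\ge1$, and
$$h^1(X)\cong(\tau_{\le d-1}h)^1(X)\qquad(\dim X\le d).\tag{3}$$

The spectra $e_D$ and $\hat e_D$ come from the commutative $\mathcal I$-monoids
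$$G_D(\mathbf n)=\operatorname{Aut}\big((D\otimes\mathcal K)^{\otimes n}\big),\qquad G^{\rm gr}_D(\mathbf n)=\operatorname{Aut}_{\rm gr}\big((\mathbb C\ell_1\otimes D\otimes\mathcal K)^{\otimes n}\big).$$
Tensoring with identity automorphisms gives maps $\iota:e_D\to\hat e_D$, $j:e_{\mathbb C}\to e_D$ and $j:\hat e_{\mathbb C}\to\hat e_D$, with $\iota j=j\iota$. Let $KU^D$ be the commutative ring spectrum of [DP2], which represents $X\mapsto K_*(C(X)\otimes D)$.

We quote the following facts. None of them uses the UCT.

**(Q1)** [DP1; DP2, Theorem 4.6]. We have $e_{\mathbb C}\simeq\Sigma^2H\mathbb Z$. For $D\ne\mathbb C$ there is a map $e_D\to gl_1KU^D$ that is an isomorphism on $\pi_n$ for $n>0$ and is the inclusion $K_0(D)^\times_+\subset K_0(D)^\times$ on $\pi_0$. It sends a family of automorphisms $\alpha$ to the class $[\alpha(1\otimes e)]$, where $e$ is a rank-one projection. In particular, $\pi_2(j)$ is the unit map $\mathbb Z\to K_0(D)$.

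**(Q2)** [DP4, Lemmas 3.1 and 5.2, Theorem 5.4]. The map $\iota$ is an isomorphism on $\pi_n$ for $n>0$. On $\pi_0$ it is the inclusion into $\pi_0\hat e_D=\{\pm1\}\times\pi_0e_D$, where $-1$ is the class of the grading automorphism. The map of (Q1) extends to $\hat e_D\to gl_1KU^D$, and the extension is $(a,b)\mapsto ab$ on $\pi_0$.

**(Q3)** [DP2, Theorem 3.6; DP4, Lemma 5.2 and the proof of Corollary 5.7]. For $n\ge1$ there are equivalences $BG^{\rm gr}_D(\mathbf n)\simeq\Omega^\infty\Sigma\hat e_D$. They are compatible with stabilization in $n$ and carry tensor product to addition. These classifying spaces have CW homotopy type, because $\operatorname{Aut}(D\otimes\mathcal K)$ does [DP1].

**(Q4)** [DK; Pa; DP4, proof of Proposition 6.6]. For $w\in H^1(X;\mathbb Z/2)$, let $\sigma(w)\in\hat E^1_{\mathbb C}(X)$ be the class of $\mathbb C\ell(L)\otimes\mathcal K$, where $L$ is the real line bundle with $w_1(L)=w$. On finite complexes,
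$$\sigma(w)+\sigma(w')-\sigma(w+w')=\iota\beta(w\cup w').$$

**(Q5)** [Re, Theorem 1.9]. For each prime $p$ there is a map of spectra $\rho_p:gl_1KU\to KU^\wedge_p$ given on finite complexes by $f\mapsto\frac1p\log(f^p/\psi^pf)$. Evaluating on $S^{2n}$ shows that it is multiplication by $1-p^{n-1}$ on $\pi_{2n}$ for $n\ge1$. Here we may take $KU=KU^{\mathbb C}$; see [DMP, §5].

## 3. Proof of Theorem A

**Part 2.** The transformation $(w,y)\mapsto j\sigma(w)+\iota y$ is represented by a map
$$K(\mathbb Z/2,1)\times\Omega^\infty\Sigma e_D\to\Omega^\infty\Sigma\hat e_D .$$
This map is a homotopy equivalence by (Q2). So the transformation is bijective for every $X$.

For $D=\mathbb C$ and the two universal classes $w,w'$ on $\mathbb{RP}^\infty\times\mathbb{RP}^\infty$, we therefore have
$$\sigma(w)+\sigma(w')-\sigma(w+w')=\iota c$$
for a unique $c\in H^3(\mathbb{RP}^\infty\times\mathbb{RP}^\infty;\mathbb Z)$. This class is determined by its restriction to the finite 3-skeleton, so $c=\beta(w\cup w')$ by (Q4). Pulling back to $X$ and applying $j$ gives the second isomorphism in (1).

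For $k\ge1$, the graded algebra $\mathbb C\ell_k\otimes D\otimes\mathcal K\cong(\mathbb C\ell_1\otimes D\otimes\mathcal K)^{\otimes k}$ depends only on the parity of $k$. It is simple exactly when $k$ is even. So a bundle has a well-defined parity in $H^0(X;\mathbb Z/2)$, which divides $X$ into two clopen sets. On each of them, a choice of $k$ of the right parity identifies isomorphism classes of bundles with $\hat E^1_D$, by (Q3).

This identification does not depend on $k$. To see this, put $C=\mathbb C\ell_2\otimes D\otimes\mathcal K$. Tensoring with $C$ is a bijection on isomorphism classes by (Q3). It is idempotent because $C\otimes C\cong C$, so it is the identity. Compatibility with stabilization now shows that $k$ and $k+2$ give the same class.

We obtain a natural bijection $\operatorname{Bun}^{\rm gr}_D(X)\to H^0(X;\mathbb Z/2)\oplus\hat E_D^1(X)$. It is additive by (Q3).

**Part 1.** By (Q2), the cofibre of $\iota$ is $H\mathbb Z/2$ for both $\mathbb C$ and $D$, and $j$ induces the identity between these cofibres. So $\hat e_D$ is the fibre of $j\kappa$, where
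$$\kappa\in[H\mathbb Z/2,\Sigma^3H\mathbb Z]=\{0,\beta Sq^2\}$$
is the $k$-invariant of $\hat e_{\mathbb C}$.

If $\kappa=0$, then $\hat E^1_{\mathbb C}(X)\to H^1(X;\mathbb Z/2)$ has a natural additive section. This section equals $\sigma$, since $H^3(\mathbb{RP}^\infty;\mathbb Z)=0$. That would force $c=0$. But $c$ reduces mod 2 to $w^2w'+ww'^2\ne0$. Hence $\kappa=\beta Sq^2$.

**Part 3.** If $D$ is purely infinite, then $K_0(D)_+=K_0(D)$. By (Q1), the composite $e_D\to\hat e_D\to gl_1KU^D$ is an equivalence. So $\iota$ has a retraction, and $\hat e_D\simeq e_D\vee H\mathbb Z/2$.

Now let $D\ne\mathbb C$ be stably finite. It is simple and nuclear and has a unique trace $\operatorname{tr}$ [TW]. It is $\mathcal Z$-stable [Wi], so it has strict comparison [Rø]. Thus every $u\in K_0(D)$ with $\operatorname{tr}_*(u)>0$ is positive.

The product on $K_0(D)$ is induced by an isomorphism $\phi:D\otimes D\to D$. Uniqueness of the trace gives $\operatorname{tr}\circ\phi=\operatorname{tr}\otimes\operatorname{tr}$. So $\operatorname{tr}_*:K_0(D)\to\mathbb R$ is a unital ring homomorphism. A unit $u$ therefore has nonzero trace, and exactly one of $\pm u$ is positive.

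It follows that $\{\pm1\}\times K_0(D)_+^\times\to K_0(D)^\times$ is bijective. By (Q1) and (Q2), $\hat e_D\simeq gl_1KU^D$. Finally, $D\to D\otimes\mathcal O_\infty$ is a $KK$-equivalence because $\mathbb C\to\mathcal O_\infty$ is one. Hence
$$gl_1KU^D\simeq gl_1KU^{D\otimes\mathcal O_\infty}\simeq e_{D\otimes\mathcal O_\infty}.\qquad\square$$

## 4. Proof of Theorem B

From now on $D=D_P$.

**Lemma 4.1.** *Let $2\le N\le\infty$. Let $h$ be a spectrum whose only nonzero homotopy groups are $\pi_{2n}h\cong R$ for $2\le n\le N$. Suppose that $f:h\to\tau_{\le2N}\hat{\mathbf k}$ sends an $R$-module generator of each $\pi_{2n}h$ to a unit $u_n\in\hat R^\times$. Then $h$ is the homotopy pullback of the $2N$-truncation of (2), with $u_n$ in place of $\epsilon_n$. In particular, the sequence $(u_n)$ determines $h$ up to equivalence.*

*Proof.* Maps between rational spectra are determined by their effect on homotopy groups. So the generators identify $h_{\mathbb Q}$ with $\prod_n\Sigma^{2n}H\mathbb Q$ and $f_{\mathbb Q}$ with $(u_n)$.

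Consider the square formed by $f$, $f_{\mathbb Q}$ and the two rationalization maps. On $\pi_{2n}$ of the cofibres of the rationalization maps, it induces the canonical isomorphism $\mathbb Q/R\to(\hat R\otimes\mathbb Q)/\hat R$ followed by multiplication by $u_n$. All other homotopy groups of these cofibres vanish. So the square is homotopy cartesian. $\square$

**The spectrum.** By (Q1),
$$\tau_{\ge4}e_D\simeq\tau_{\ge4}gl_1KU^D\simeq(\tau_{\ge4}gl_1KU)[P^{-1}].$$
The primes of $P$ act invertibly on $\hat{\mathbf k}$. So the maps $\rho_p$ for $p\in S$ give a map
$$\rho:\tau_{\ge4}e_D\to\hat{\mathbf k}.$$
By (Q5) it sends $1\in\pi_{2n}$ to $\epsilon_n$. Lemma 4.1 gives $\tau_{\ge4}e_D\simeq T_P$.

The homotopy groups of $\tau_{\ge1}e_D$ are $R$-modules, so $j:\Sigma^2H\mathbb Z\to\tau_{\ge1}e_D$ extends over $\Sigma^2HR$. The extension is an isomorphism on $\pi_2$ by (Q1). Together with the inclusion of $\tau_{\ge4}e_D$, it gives $\Sigma^2HR\vee T_P\simeq\tau_{\ge1}e_D$.

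**The group.** The space $\Omega^\infty\Sigma^2e_D$ is simply connected, has homotopy groups only in even degrees, and has $\pi_2=R^\times_+$. This group is free abelian on $P$. So $K(R^\times_+,2)$, a weak product of copies of $\mathbb{CP}^\infty$, has only even cells. By obstruction theory, the projection $\Omega^\infty\Sigma^2e_D\to K(R_+^\times,2)$ has a section.

Looping the section gives natural additive sections of $E_D^m(X)\to H^m(X;R_+^\times)$ for $m=0,1$. The long exact sequence therefore gives a natural isomorphism
$$E^1_D(X)\cong H^1(X;R^\times_+)\oplus H^3(X;R)\oplus T^1_P(X).$$
Under it, $j$ is the change of coefficients into the middle summand. Theorem A now gives the asserted formula.

**Finite complexes.** Let $X$ be a finite complex. The natural map $T_P^m(X)\otimes_R\hat R\to\hat{\mathbf k}^m(X)$ is an isomorphism, because $\hat R$ is flat and this holds for a point. Likewise, the other two terms of (2) have cohomology $T_P^m(X)\otimes\mathbb Q$ and $T_P^m(X)\otimes_R(\hat R\otimes\mathbb Q)$.

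Since $\hat R\oplus\mathbb Q\to\hat R\otimes\mathbb Q$ is onto, the Mayer–Vietoris sequence of (2) breaks into short exact sequences. So $T_P^m(X)$ is the pullback of the cohomology groups. This is the stated description, because $\hat R\otimes\mathbb Q$ embeds in $\prod_{p\in S}\mathbb Q_p$. $\square$

**Remark.** For finite $X$, the description gives $\operatorname{Tor}T^1_P(X)\cong\operatorname{Tor}k^5(X;R)$ naturally. For connected finite $X$, the Brauer group $Br_D(X)$ is the torsion subgroup of $(\tau_{\ge1}e_D)^1(X)$ [DP3]. So for every $P$ it is *naturally* isomorphic to $\operatorname{Tor}H^3(X;R)\oplus\operatorname{Tor}k^5(X;R)$.

## 5. Tame sets of primes

If $S=\emptyset$, then $F_P=\mathbb Q$ and $T_P=\mathbf k_{\mathbb Q}$, so (F) is natural on all spaces. We assume $S\ne\emptyset$ from now on.

Put $U=R^\times\subset\hat R^\times$, let $\bar U$ be its closure, and put
$$W=\prod_{p\in S}(1+p\mathbb Z_p).$$
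Note that $\epsilon_n\in W$ for all $n\geq 2$, and that $1+2\mathbb Z_2=\mathbb Z_2^\times$.

**Lemma 5.1.**

1. *$P$ is tame if and only if $W\subset\bar U$. Also, $[F_P:\mathbb Q]<\infty$ if and only if $\bar U$ is open.*
2. *If $P$ has upper Dirichlet density $\delta>0$, then $[F_P:\mathbb Q]\le1/\delta$.*
3. *A finite set $P$ is not tame.*

*Proof.* (1) By the Kronecker–Weber theorem, $\hat R^\times$ is the Galois group of the maximal abelian extension of $\mathbb Q$ unramified at the primes of $P$. A prime $\ell\in P$ corresponds to its Frobenius element, $-1$ to complex conjugation, and $1+p\mathbb Z_p$ to wild inertia at $p$. Since $U$ is generated by $-1$ and $P$, the fixed field of $\bar U$ is $F_P$. Both assertions follow.

(2) The primes that split completely in a Galois number field of degree $n$ have density $1/n$.

(3) Fix an odd prime $p\in S$. The group $U/U^p$ is finite. If $u$ represents a nontrivial class, then $u$ is not a $p$-th power in $\mathbb Q$, so $X^p-u$ is irreducible. By Chebotarev's theorem there is a prime $q\in S\setminus\{p\}$ modulo which $u$ is not a $p$-th power. Choose one such $q$ for each nontrivial class.

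If $W\subset\bar U$, there is $v\in U$ with $v\equiv1$ modulo each chosen $q$ and $v\equiv1+p\pmod{p^2}$. The first condition forces $v\in U^p$. The second excludes this. $\square$

## 6. Constructing the isomorphisms

For a self-map $g=\prod_pg_p$ of $\hat{\mathbf k}$, let $g(n)\in\hat R$ denote its effect on $\pi_{2n}$.

**Lemma 6.1.** *Let $2\le N\le\infty$. If $g(n)\epsilon_n\in U$ for $2\le n\le N$, then $\tau_{\le2N}T_P\simeq\tau_{\le2N}\mathbf k[P^{-1}]$.*

*Proof.* For $n\le N$, the map $g\rho$ sends the generator $(g(n)\epsilon_n)^{-1}$ of $\pi_{2n}T_P=R$ to $1$. The completion map $\mathbf k[P^{-1}]\to\hat{\mathbf k}$ also sends a generator to $1$. Apply Lemma 4.1. $\square$

For each $p\in S$ choose an integer $r_p>1$ that generates $\mathbb F_p^\times$, with $r_2=3$. The stable Adams operation $\psi^{r_p}$ acts on $\pi_{2n}\mathbf k^\wedge_p$ by $r_p^n$. For $n\ge2$ consider
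$$\prod_{k=2}^{n-1}(\psi^{r_p}-r_p^k).$$
It vanishes on $\pi_{2k}$ for $k<n$. On $\pi_{2n}$ it is multiplication by a nonzero number, which is a $p$-adic unit if $p\ge n$.

After rescaling by $p$-adic units, we obtain self-maps $\gamma_n$ of $\hat{\mathbf k}$ and positive integers $m_n$ with the following properties.

- $\gamma_n(k)=0$ for $k<n$, and $\gamma_n(n)=m_n$.
- Every prime factor of $m_n$ lies in $S$ and is less than $n$. Moreover, $m_2=1$ and $m_3\mid2$.
- The $p$-component of $\gamma_n$ is a polynomial in $\psi^{r_p}$ over $\mathbb Z_p$.

**Proof of (i)⇒(ii).** Fix a finite $N$. The matrix $(\gamma_k(n))_{2\le k,n\le N}$ is triangular with determinant $M=m_2\cdots m_N$. Hence every vector with all entries in $1+M\hat R$ is of the form $(g(n))_{2\le n\le N}$ for some $g=\mathrm{id}+\sum_kc_k\gamma_k$ with $c_k\in\hat R$.

If $P$ is tame, then $\epsilon_n\in\bar U$. So there are $a_n\in U$ with $a_n\epsilon_n^{-1}\in1+M\hat R$. Choose $g$ with $g(n)=a_n\epsilon_n^{-1}$ for $2\le n\le N$. Lemma 6.1, formula (3) and Theorem B give a natural isomorphism (F) in dimensions $\le2N+2$. $\square$

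**Proof of the dimension 8 statement.** For $N=3$ we have $M\mid2$, and every unit of $\hat R$ lies in $1+2\hat R$. So the preceding argument works for every $P$ with $a_2=a_3=1$. $\square$

**Proof of the equivalence in Theorem C(2).** Here $\bar U$ is open and contains $W$. So for some finite $S_0\subset S$ it contains the open subgroup
$$H=\{u\in\hat R^\times: u_p\equiv1\bmod p\ \text{ for all }p\in S_0\},$$
and $W\subset H$.

Starting from $f_1=0$, we construct $f_n=f_{n-1}+c_n\gamma_n$, with $c_n\in\hat R$, such that
$$f_n(k)\epsilon_k\in U\cap H\qquad(2\le k\le n).$$
Suppose that $f_{n-1}$ has been constructed, so that $f_{n-1}(k)\in H$ for $2\le k<n$. Let $p\in S$.

- If $p<n$, then $f_{n-1}(n)_p\equiv f_{n-1}(n-p+1)_p\pmod p$ by Fermat's little theorem, since this component is a polynomial in $\psi^{r_p}$. So $f_{n-1}(n)_p$ is a unit, and it is $\equiv1\pmod p$ if $p\in S_0$.
- If $p\ge n$, then $m_n$ is a $p$-adic unit.

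Therefore $(f_{n-1}(n)+m_n\hat R)\cap H$ is nonempty and open. Its translate by $\epsilon_n\in H$ is a nonempty open subset of $H\subset\bar U$, so it meets $U$. This provides $c_n$. The values for $k<n$ are unchanged.

The group $[\mathbf k^\wedge_p,\mathbf k^\wedge_p]=[\mathbf k,\mathbf k_p^\wedge]$ is compact: it is the inverse limit, over the finite skeleta of $\mathbf k$, of finitely generated $\mathbb Z_p$-modules. Evaluation on each homotopy group is continuous. So $(f_n)$ has a cluster point $g$ in the product of these groups, and $g(n)=f_n(n)$ for all $n$. Apply Lemma 6.1 with $N=\infty$, and then Theorem B. $\square$

## 7. The obstruction

Clearly (ii) implies (iii) and (iv). We now show that each of (iii) and (iv) implies (i).

### 7.1. Two lattices

Fix $N\ge2$ and put $Y=\Sigma\mathbb{CP}^N$. Work in $\mathbb Q[x]/(x^{N+1})$. Put $t=e^x-1$, and let $V$ be the ideal generated by $x$. Write $\psi^k$ for the substitution $x\mapsto kx$, that is, $t\mapsto(1+t)^k-1$.

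By (Q1) and (Q2), $\hat E^1_D(Y)$ is the multiplicative group $1+tR[t]$ inside the ring $K_0(C(\mathbb{CP}^N)\otimes D)=R[t]/(t^{N+1})$. The logarithm identifies it with
$$A=\log(1+tR[t])\subset V.$$
The right side of (F) for $Y$ is $H^2(\mathbb{CP}^N;R)\oplus \tilde k^4(\mathbb{CP}^N;R)$. The Chern character identifies it with
$$B=Rx\oplus t^2R[t]\subset V.$$
Filter $V$ by powers of $x$. Both $A$ and $B$ have graded pieces $Rx^n$ for $1\le n\le N$. In particular, both are free $R$-modules of rank $N$ that span $V$.

Let $\lambda:Y\to Y$ be the suspension of the map $[z_i]\mapsto[z_i^2]$. It acts on both $A$ and $B$ as $\psi^2$. Call $N$ **good** if there is a group isomorphism $A\to B$ commuting with $\psi^2$.

Condition (iii) implies that every $N$ is good. The next proposition shows that (iv) does too.

### 7.2. A compact test space

**Proposition 7.1.** *For each $N\geq 2$ there is a compact metrizable space $X_N$ of dimension $\le2N+1$ with the following property: if the two sides of (F) for $X_N$ are isomorphic groups, then $N$ is good.*

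*Proof.* Fix $p\in S$. Choose $p$-adic integers
$$\eta=\sum_{s\ge0}d_sp^s,\qquad \eta'=\sum_{s\ge0}d_s'p^s\qquad(0\le d_s,d'_s<p)$$
that are algebraically independent over $\mathbb Q$. Put
$$c_s=d_s+d_s'\psi^2,\qquad \xi_s=\sum_{i<s}p^ic_i,\qquad \xi=\eta+\eta'\psi^2.$$

Let $i_1,i_2:Y\to Y\vee Y$ be the inclusions. Using the suspension coordinate to add maps, define $\phi_s:Y\vee Y\to Y\vee Y$ to be $i_1+d_si_2+d_s'i_2\lambda$ on the first summand and $p\,i_2$ on the second. On both $A^2$ and $B^2$ it induces
$$(u,v)\mapsto(u+c_sv,\ pv).$$
Let $X_N$ be the inverse limit of the maps $\phi_s$. It is compact and metrizable, has dimension $\le2N+1$, and has $H^1=0$ with all coefficients.

The embeddings
$$\nu_s(u,v)=(u-p^{-s}\xi_sv,\ p^{-s}v)\in V^2$$
satisfy $\nu_{s+1}\phi_s^*=\nu_s$. By continuity, the two sides of (F) for $X_N$ are therefore
$$A_\infty=\bigcup_s\nu_s(A^2)\qquad\text{and}\qquad B_\infty=\bigcup_s\nu_s(B^2).$$

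Clearly $A_\infty\cap(V\oplus0)=A\oplus0$. Put $A_p=A\otimes\mathbb Z_p$, which is a lattice in $V_p=V\otimes\mathbb Q_p$. Since $\xi-\xi_s\in p^s\operatorname{End}(A_p)$, we have
$$A_\infty\otimes\mathbb Z_p=\{(y,z)\in V_p^2: y+\xi z\in A_p\}\cong A_p\oplus V_p .$$
The maximal divisible subgroup of this group is $\{(-\xi z,z):z\in V_p\}$. The same statements hold for $B$.

An isomorphism $A_\infty\to B_\infty$ extends to a $\mathbb Q$-linear automorphism $\Psi=(\Psi_{ik})_{i,k=1,2}$ of $V^2$. After tensoring with $\mathbb Z_p$, it must preserve the divisible subgroup above. This means that
$$\Psi_{12}-\Psi_{11}\xi+\xi\Psi_{22}-\xi\Psi_{21}\xi=0.$$
The left side is a polynomial in $\eta,\eta'$ with rational matrix coefficients, so every coefficient vanishes. The coefficients of $1$, $\eta^2$, $\eta$ and $\eta'$ give, in turn,
$$\Psi_{12}=0,\qquad\Psi_{21}=0,\qquad\Psi_{11}=\Psi_{22},\qquad\Psi_{11}\psi^2=\psi^2\Psi_{22}.$$
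So $\Psi_{11}$ commutes with $\psi^2$. Intersecting with $V\oplus0$ shows that $\Psi_{11}(A)=B$. $\square$

### 7.3. Congruences

For a sequence $b=(b_n)$, let $\Delta_b$ be the operator $x^n\mapsto b_nx^n$.

**Lemma 7.2.** *An isomorphism $A\to B$ commuting with $\psi^2$ has the form $\Delta_a$ with all $a_n\in U$. For $p\in S$ and $b_n=a_n/(1-p^{n-1})$, $2\le n\le N$, the operator $\Delta_b$ preserves $t^2\mathbb Z_p[t]/(t^{N+1})$.*

*Proof.* The isomorphism extends to $V$. It is diagonal because the eigenvalues $2^n$ of $\psi^2$ are distinct. It therefore respects the filtration, and comparing graded pieces gives $a_n\in U$. In particular, it maps $A'=\log(1+t^2R[t])$ onto $B'=t^2R[t]$.

For $f\in1+t^2R[t]$ we have $f^p\equiv\psi^pf\pmod p$. So $f^p/\psi^pf=1+pz$ with $z\in t^2\mathbb Z_p[t]$, and
$$\Big(1-\frac{\psi^p}p\Big)\log f=\frac1p\log(1+pz)\in t^2\mathbb Z_p[t].$$
Thus $1-\psi^p/p$ maps $A'\otimes\mathbb Z_p$ into $B'\otimes\mathbb Z_p$. It acts on the graded pieces by the units $1-p^{n-1}$, so it is onto. Hence $\Delta_b=\Delta_a(1-\psi^p/p)^{-1}$ preserves $B'\otimes\mathbb Z_p$. $\square$

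**Proof of the dimension 9 statement.** Let $P=\emptyset$ and $N=4$. Then
$$t^2=x^2+x^3+\tfrac7{12}x^4,\qquad t^3=x^3+\tfrac32x^4,\qquad t^4=x^4,\qquad\log(1+t^2)=x^2+x^3+\tfrac1{12}x^4 .$$
Therefore
$$\Delta_a\log(1+t^2)=a_2t^2+(a_3-a_2)t^3+\Big(\frac{a_4-7a_2}{12}-\frac32(a_3-a_2)\Big)t^4 .$$
When all $a_n=\pm1$, the last coefficient is not an integer. So $N=4$ is not good, and (F) fails for $X_4$ by Proposition 7.1. This space has dimension at most 9, and hence exactly 9 by the dimension 8 statement. This completes Theorem C(3). $\square$

**Lemma 7.3.** *Let $(b_n)_{n\ge2}$ be a sequence in $\mathbb Z_p$ such that $\Delta_b$ maps $t^2\mathbb Z_p[[t]]$ into itself. Then*
$$b_{n+M}\equiv b_n\pmod{p^s}$$
*whenever $n\ge2$, $1\le s\le n$, and $M$ is a positive multiple of $p^{s-1}(p-1)$.*

*Proof.* Put $\mathcal M=t\mathbb Z_p[[t]]$ and $k=1+p$. The operators $\Phi=\psi^p-p$ and $\Theta=\psi^k-k$ commute and preserve $\mathcal M$. For $h\in\mathcal M$ we have $\Phi h\equiv h(t^p)\pmod p$.

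*Claim: if $g\in\mathcal M$ and $\Theta g\in\Phi\mathcal M$, then $g\in\Phi\mathcal M$.*

Let $\partial=d/dx=(1+t)\,d/dt$, so that $\partial\Theta=k(\psi^k-1)\partial$. Write a bar for reduction mod $p$. Since $\Theta\bar g\in\mathbb F_p[[t^p]]$, the series $\partial\bar g$ is fixed by $\psi^k$.

The continuous automorphism $\psi^k$ of $\mathbb F_p[[t]]$ has infinite order, because the polynomials $(1+t)^{k^i}$ are distinct. It therefore fixes only constants. Indeed, if it fixed a nonzero $z\in t\mathbb F_p[[t]]$, it would be an automorphism of the finite field extension $\mathbb F_p((t))/\mathbb F_p((z))$.

Thus $d\bar g/dt=c/(1+t)$ for a constant $c$. The coefficient of $t^{p-1}$ in a derivative is zero, so $c=0$. Hence $\bar g\in t^p\mathbb F_p[[t^p]]$, and we can write
$$g=\Phi\mu_0+pg_1\qquad\text{with }\mu_0,g_1\in\mathcal M .$$
Now $p\Theta g_1=\Theta g-\Phi\Theta\mu_0=\Phi h$ for some $h\in\mathcal M$. Reducing mod $p$ gives $h\in p\mathcal M$, so $\Theta g_1\in\Phi\mathcal M$. We may therefore repeat the argument with $g_1$. Iterating gives $g=\Phi(\sum_ip^i\mu_i)$, which proves the claim.

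Now put
$$f=\Delta_b(t-x)=\sum_{n\ge2}b_n\frac{x^n}{n!}.$$
For every positive integer $r$ we have $(\psi^r-r)f=\Delta_b(\psi^rt-rt)$. This lies in $\mathcal M$, because $\psi^rt-rt\in t^2\mathbb Z[t]$. So the claim applies to $g=\Phi f$, for which $\Theta g=\Phi(\Theta f)$. It gives $\mu\in\mathcal M$ with $\Phi(f-\mu)=0$.

The operator $\Phi$ multiplies $x^n$ by $p^n-p$. So the coefficient of $x^n/n!$ in $\mu$ is $b_n$ for every $n\ge2$. Modulo $t^{n+M+1}$ we can write $\mu$ as a finite sum
$$\mu\equiv\sum_{r\geq 0}c_r(1+t)^r=\sum_{r\geq 0}c_re^{rx},\qquad c_r\in\mathbb Z_p .$$
Hence $b_{n+M}-b_n=\sum_rc_r\,r^n(r^M-1)$. Each term is divisible by $p^s$. $\square$

### 7.4. Proof that (iii) and (iv) each imply (i)

Under either condition, every $N$ is good. Let $C_N\subset\prod_{n\ge2}\bar U$ be the set of sequences $a$ such that, for every $p\in S$, the operator
$$x^n\mapsto \frac{(a_n)_p}{1-p^{n-1}}\,x^n$$
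maps $t^2\mathbb Z_p[t]/(t^{N+1})$ into itself. The sets $C_N$ are closed and decreasing. They are nonempty by Lemma 7.2. By compactness there is $a\in\bigcap_NC_N$.

Apply Lemma 7.3, noting that $1-p^{n+M-1}\equiv1\pmod{p^s}$. For all $p\in S$ we get
$$(a_n/a_{n+M})_p\equiv1-p^{n-1}\pmod{p^s}\qquad\text{if }1\le s\le n,\ M>0,\ p^{s-1}(p-1)\mid M.\tag{4}$$

Let $u_n\in\bar U$ be a cluster point of the sequence $(a_n/a_{n+m!})_{m\ge1}$. By (4),
$$(u_n)_p\equiv1-p^{n-1}\pmod{p^n}\qquad\text{for every }p\in S .$$
In particular, $u_n\in\bar U\cap W$. The group $W$ is a product of pro-$p$ groups for distinct primes $p$, so every closed subgroup of $W$ is the product of its $p$-components. Hence each component $(u_n)_p$ lies in $\bar U$.

- For odd $p\in S$, the element $(u_2)_p\equiv1-p\pmod{p^2}$ topologically generates $1+p\mathbb Z_p$.
- If $2\in S$, the elements $(u_2)_2\equiv3\pmod4$ and $(u_3)_2\equiv5\pmod8$ topologically generate $\mathbb Z_2^\times$.

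So $W\subset\bar U$, and $P$ is tame by Lemma 5.1. This completes Theorem C(1). $\square$

### 7.5. The finiteness assumption in Theorem C(2) is needed

**Proposition 7.4.** *There is a tame set $P$ for which no isomorphism (F) is natural on all finite complexes at once.*

*Proof.* We choose primes $5=\ell_1<\ell_2<\cdots$ and auxiliary pairs of primes $(q,q')$ inductively. Enumerate the wildly ramified real abelian number fields as $K_1,K_2,\dots$. Suppose that $\ell_1,\dots,\ell_k$ have been chosen.

For each of the $2^k$ patterns of signs, choose a prime $q\equiv3\pmod4$ whose Legendre symbols $(\frac{\ell_i}q)$, $i\le k$, form that pattern, and such that $q\not\equiv1\pmod{\ell_i}$ for all $i\le k$. This is possible by quadratic reciprocity and Dirichlet's theorem, since $\ell_i\ge5$. Then choose a prime $q'>q$ with
$$q'\equiv q\pmod{4\ell_1\cdots\ell_k},\qquad q'\equiv-1\pmod{(q-1)/2}.$$
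The two moduli are coprime, and $\gcd(q-1,q'-1)=2$.

The fields $\mathbb Q(\sqrt{qq'})$ are tamely ramified, since $qq'\equiv1\pmod4$. So the compositum of those constructed so far does not contain $K_k$. By Chebotarev's theorem we can choose $\ell_{k+1}$, larger than all primes used so far, that splits completely in this compositum but not in $K_k$.

The set $P=\{\ell_1,\ell_2,\dots\}$ is tame by construction. It contains neither $2$ nor any auxiliary prime. For every pair $(q,q')$, quadratic reciprocity shows that the Legendre symbols modulo $q$ and $q'$ agree on $-1$ and on $P$. Hence they agree on $U$.

Suppose that an isomorphism (F) is natural on all finite complexes. Lemma 7.2 and the inclusions $\mathbb{CP}^N\subset\mathbb{CP}^{N+1}$ then give a sequence $a\in\bigcap_NC_N$ with all $a_n\in U$. By (4) with $s=1$, the sequence
$$n\mapsto\Big(\frac{a_n}q\Big)=\Big(\frac{a_n}{q'}\Big)$$
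has periods $q-1$ and $q'-1$. So it has period 2.

Thus $a_2/a_4$ is a square modulo every auxiliary prime $q$. Since $(\frac{-1}q)=-1$ and all sign patterns occur, $a_2/a_4$ is a square in $U$. But (4) with $p=n=s=M=2$ gives $a_2/a_4\equiv-1\pmod4$, a contradiction. $\square$

This completes the proof of Theorem C.
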